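\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage{times,cite}
\newcommand{\pa}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\Rf}{\mathfrak{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\hhi}{\hat{\chi}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Fk}[1]{\mathrm{F}_{#1}}
\newenvironment{proof}{\par\noindent{\it Proof:} }{\hfill$\blacksquare$\par\medskip}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]

\title{\bf Complete functional representations of integrable hierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}

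\begin{document}
\maketitle

\begin{abstract}
A Gelfand-Dickey-type hierarchy implies functional equations, or
`noncommutative Fay identities', for finitely many potentials. We determine
when such equations imply the hierarchy. For Lax operators of any order we
consider a sequence $\Fk0,\Fk1,\ldots$ of functional representations. For first
order operators it starts with that of Dimakis and M\"uller-Hoissen.
Let $\kappa$ be the order of the resolvent of the undressed Lax operator.
If the coefficients are matrices over a field, every formal solution of $\Fk{k}$
comes from a Lax operator if and only if $k\geq\kappa$. Over an arbitrary
associative algebra $k\geq 2\kappa$ suffices, and this bound cannot be lowered.
The leading coefficient need not be invertible or diagonalizable.
\end{abstract}

\small
\tableofcontents
\normalsize

\section{Introduction}
The equations $L_{t_n}=[(L^n)_+,L]$ of a Gelfand-Dickey-type hierarchy
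\cite{Dickey} involve the infinitely many coefficients of $L$. A functional
representation trades them for finitely many equations, with auxiliary
parameters, for finitely many potentials. It can replace the hierarchy only if
a Lax operator can be recovered from each of its solutions, in which case we
call it \emph{complete}. Takasaki and Takebe \cite{TT} proved this for the
differential Fay identity of the scalar KP hierarchy. There are corresponding
results, in terms of $\tau$-functions, for the Toda, multi-component KP and
some other hierarchies \cite{Teo1,Teo2,Taka,Shigyo}. Noumi and Takebe \cite{NT}
recover $L$ from Zakharov-Shabat equations for monic scalar operators.
\vskip.2cm

Dimakis and M\"uller-Hoissen \cite{DMH} derived one functional equation for all
Lax operators $L=u_0D+u_1+\ldots$ with coefficients in a noncommutative algebra,
where $D$ may be a derivative, a shift, a $q$-derivative or a spectral
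parameter (see also \cite{DMH2}). They argued that it is generically equivalent
to the hierarchy. That argument presupposes that $L$ exists and does not
identify the exceptions. For the noncommutative KP hierarchy itself, a recursion
for the dressing operator is given in \cite{DMH3}.
\vskip.2cm

Here we admit Lax operators of any order $N$, obtained by dressing a
time-independent operator $\Delta$. We define systems $\Fk{k}$, $k\geq0$, of
$\max(N,k)$ functional equations for $N+k$ potentials. Their completeness is
governed by the order $\kappa$ of $(1-\la\Delta)^{-1}$, expanded in $D^{-1}$.
Our main result, theorem~\ref{thm:main}, has three parts. Over any algebra,
$\Fk{k}$ is complete for $k\geq2\kappa$. For matrices over a field, $\kappa$ is
always finite and $\Fk{k}$ is complete \emph{if and only if} $k\geq\kappa$.
For general algebras the bound $2\kappa$ is optimal. We also show that the
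equation of \cite{DMH} with constant $u_0$ is complete, over any algebra,
precisely when $u_0$ has a group inverse.
\vskip.2cm

Section~\ref{sec:frame} sets up the framework. Section~\ref{sec:normal} proves
a normal form for functional zero curvature equations.
Section~\ref{sec:complete} derives the main theorem and works out examples.
Section~\ref{sec:mKP} deals with modified hierarchies, and
section~\ref{sec:concl} comments on the scope of the results.

\section{A framework for functional representations}
\label{sec:frame}

\subsection{Preliminaries}
Let $\A$ be a unital associative $\mathbb{Q}$-algebra with an automorphism
$\Theta$ and a linear map $\vartheta$ such that
$\vartheta(ab)=\vartheta(a)\,b+\Theta(a)\,\vartheta(b)$. Let
$\Rf=\A((D^{-1}))$ be the algebra of series $\sum_{j\leq m}a_jD^j$ with
\begin{equation}
   D\,a=\Theta(a)\,D+\vartheta(a) \; .
\end{equation}
For $\Theta=\mathrm{id}$ and $\vartheta=0$ we write $D=\zeta$. The order
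$\ord X$ is the highest power of $D$ in $X$. We write $X_+$ and $X_-$ for the
parts with non-negative and negative powers of $D$, and $\Rf_\pm$ for the
corresponding subalgebras.

Time-dependent objects are formal power series in $\bt=(t_1,t_2,\ldots)$.
A space variable $x$ on which $D$ acts belongs to $\A$, so the usual convention
$x=t_1$ corresponds to dependence on $x+t_1$. The order of a series in
$\bt,\la,\mu$, or of a matrix, is the supremum of the orders of its
coefficients or entries. The symbol $O(m)$ stands for an expression of order at
most $m$. Thus $O(m)\,O(n)=O(m+n)$.

With $[\la]=(\la,\la^2/2,\la^3/3,\ldots)$ we set
\begin{equation}
  F_{\pm[\la]}(\bt)=F(\bt\pm[\la]) \, , \qquad
  F_{-[\la]}=\sum_{n\geq0}\la^n\hhi_n(F) \, , \qquad
  \xi(Z)=\sum_{n\geq1}t_nZ^n \; .
\end{equation}
The $\hhi_n$, $n\geq1$, freely generate $\mathbb{Q}[\pa_{t_1},\pa_{t_2},\ldots]$
as a commutative algebra. For $Z\in\Rf$ we have
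$(e^{\xi(Z)})_{-[\la]}=(1-\la Z)\,e^{\xi(Z)}$.

By the \emph{matrix case} we mean that $\A=M_d(\K)$, where $\K$ is a field of
characteristic zero (for instance of meromorphic functions), and that
$\Theta,\vartheta$ act entrywise. Then $\Rf=M_d(\F)$ with the skew field
$\F=\K((D^{-1}))$, on which the order is additive. Let $\cO\subset\F$ be the ring
of elements of order $\leq0$. Its nonzero one-sided ideals are
$D^{-n}\cO=\cO D^{-n}$, so submodules of $\cO^d$ are free of rank at most $d$.

\subsection{Linear systems and Lax equations}
We call a series $E(\la)\in 1+\la\,\Rf[[\bt,\la]]$ \emph{flat} if
\begin{equation}
   E(\mu)_{-[\la]}\,E(\la)=E(\la)_{-[\mu]}\,E(\mu) \; .  \label{EE}
\end{equation}
Gauge transformations $E\mapsto g_{-[\la]}E\,g^{-1}$ preserve flatness. The next
two lemmas are known \cite{DMH,Dickey,Mulase}. We include proofs for the present
setting.

\begin{lemma}\label{lem:W}
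Let $E$ be flat, $\pa(\la)=\sum_{n\geq1}\la^{n-1}\pa_{t_n}$, and define $L_n$ by
\begin{equation}
  \sum_{n\geq1}\la^{n-1}L_n=-E^{-1}\Big(\frac{dE}{d\la}+\pa(\la)E\Big) \; .
  \label{Ln}
\end{equation}
Then $W_{-[\la]}=E(\la)W$ is equivalent to $W_{t_n}=L_nW$, $n\geq1$. It has a
unique solution $W\in\Rf[[\bt]]$ with $W(0)=1$.
\end{lemma}
\begin{proof}
Let $T(\la)F=E(\la)^{-1}F_{-[\la]}$. By (\ref{EE}), the coefficients of $T(\la)$
are commuting operators. Differentiation gives $dT/d\la=-\nabla(\la)T$ with
$\nabla(\la)=\sum\la^{n-1}(\pa_{t_n}-L_n)$. Hence the operators $\pa_{t_n}-L_n$
commute with $T$ and with each other. The first fact shows that $TW=W$ is
equivalent to $\nabla(\la)W=0$. The second is the integrability condition of
this system.
\end{proof}

The hierarchy under consideration is
\begin{equation}
   L_{t_n}=[(L^n)_+,L] \qquad\quad n=1,2,\ldots \; .  \label{Lax}
\end{equation}

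\begin{lemma}\label{lem:dress}
(i) Let $S=1+O(-1)$, $Z\in\Rf$ and $W=S\,e^{\xi(Z)}$. If all $W_{t_n}W^{-1}$ have
coefficients in $\Rf_+$, then $L=SZS^{-1}$ solves (\ref{Lax}) and
$W_{t_n}=(L^n)_+W$. \\
(ii) For each $Z\in\Rf$ there is a unique solution of (\ref{Lax}) with $L(0)=Z$.
It arises as in (i), with $S(0)=1$.
\end{lemma}
\begin{proof}
For (i), project $W_{t_n}W^{-1}=L^n+S_{t_n}S^{-1}$ to $\Rf_+$ and differentiate
$L=WZW^{-1}$. For (ii), solve $(S\,e^{\xi(Z)})_-=0$ for $S$ degree by degree in
$\bt$ and apply (i). Uniqueness holds because (\ref{Lax}) determines the Taylor
coefficients of $L$.
\end{proof}

For a solution $L$ we put $E^L(\la)=W_{-[\la]}W^{-1}$. This is the series
computed in theorem~2.1 of \cite{DMH}. It is flat, has coefficients in $\Rf_+$,
and carries the same information as the family of all $(L^n)_+$. Since
$E^L=S_{-[\la]}(1-\la Z)S^{-1}$, we have
\begin{equation}
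  E^L=G\,(1-\la L) \, , \qquad (E^L)_{[\la]}=(1-\la L)\,\tilde G \, , \qquad
  G,\tilde G=1+\la\,O(-1) \, ,   \label{factor}
\end{equation}
where $G=S_{-[\la]}S^{-1}$ and $\tilde G=S\,S_{[\la]}^{-1}$.

\subsection{Functional representations}
Fix $\Delta=u_0D^N+\ldots\in\Rf$ with $N\geq1$. For
$S=1+w_1D^{-1}+w_2D^{-2}+\ldots$ with $w_j\in\A[[\bt]]$, let
\begin{equation}
  \hat E_S=S_{-[\la]}\,(1-\la\Delta)\,S^{-1} \, , \qquad
  E_S=(\hat E_S)_+=1-\la\,(S_{-[\la]}\,\Delta\,S^{-1})_+ \; .
\end{equation}

\begin{definition}
For $k\geq0$, the system $\Fk{k}$ consists of the conditions
\begin{equation}
    E_S \ \mbox{is flat} \, , \qquad (\hat E_S)_-=O(-k-1) \; .  \label{Fk}
\end{equation}
It is \emph{complete} if for each of its solutions $S$ there is a solution
$L\in\Rf[[\bt]]$ of (\ref{Lax}) with $E^L=E_S$.
\end{definition}

By lemma~\ref{lem:dress}, each solution of (\ref{Lax}) of order $N$ yields a
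solution of every $\Fk{k}$, with $\Delta=L(0)$. In the other direction,
$E^L=E_S$ implies $L=S\Delta S^{-1}+O(-1)$, so $L$ starts with $u_0D^N$.

Only $w_1,\ldots,w_{N+k}$ occur in $\Fk{k}$. The second condition in (\ref{Fk})
consists of $k$ equations, the first $k$ Sato equations in functional form.
Since $\hat E_S$ is flat identically, this condition implies that $E_S$
satisfies (\ref{EE}) up to $O(N-k-1)$. Flatness therefore adds $N-k$ equations
if $k<N$, and none otherwise.
\vskip.2cm

\noindent{\it Examples.} 1. Let $\Delta=u_0D$ and $w_1=-\phi$. Then
$E_S=\la\,(\omega(\la)-u_0D)$, where
$\omega(\la)=\la^{-1}-u_0\Theta(\phi)+\phi_{-[\la]}\Theta^{-1}(u_0)$, and $\Fk0$
reads
\begin{equation}
  u_0\,\vartheta\big(\omega(\mu)-\omega(\la)\big)
  =\omega(\la)_{-[\mu]}\,\omega(\mu)-\omega(\mu)_{-[\la]}\,\omega(\la) \; .
  \label{DMHeq}
\end{equation}
Up to a Miwa shift, this is the equation in theorem~3.1 of \cite{DMH}. For
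$\Delta=\pa_x$, the system $\Fk1$ is the `inhomogeneous Burgers' form of the KP
hierarchy found in \cite{DMH3}.

\noindent 2. Let $D=\pa_x$ and $\Delta=JD^2$ with $J_x=0$. Then
$E_S=-\la\,(JD^2+c(\la)D+\omega(\la))$, where
\[
 c(\la)=(w_1)_{-[\la]}J-Jw_1 \, , \quad
 \omega(\la)=(w_2)_{-[\la]}J-Jw_2-2Jw_{1,x}-c(\la)\,w_1-\la^{-1} \; .
\]
The system $\Fk0$ requires the following two expressions to be symmetric in
$\la,\mu$:
\begin{gather*}
  J\big(c(\la)_x+2\omega(\la)\big)_x
   +c(\mu)_{-[\la]}\big(c(\la)_x+\omega(\la)\big)+\omega(\mu)_{-[\la]}\,c(\la) \, , \\
  J\omega(\la)_{xx}+c(\mu)_{-[\la]}\,\omega(\la)_x
   +\omega(\mu)_{-[\la]}\,\omega(\la) \; .
\end{gather*}

\subsection{The order of the resolvent}
Let $R(\la)$ be the inverse of $1-\la\Delta$ in the algebra
$\A((\la))((D^{-1}))$, where $\la$ is central, and set
\begin{equation}
    \kappa=\ord R(\la) \, , \qquad \kappa_+=\max(\kappa,0) \; .
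\end{equation}
If there is no such inverse, we put $\kappa=\infty$. If $u_0$ is invertible, then
$\kappa=-N$. We reserve the letter $R$ for this inverse. An exponent $-1$ on a
power series in $\la,\mu$ always denotes its inverse as a power series.

\begin{lemma}\label{lem:kappa}
In the matrix case $\kappa$ is finite. Moreover, there are a column $p(\la)$ and
a row $p'(\la)$ over $\F[\la]$, both of order $0$, such that
$(1-\la\Delta)\,p(\la)$ and $p'(\la)\,(1-\la\Delta)$ are $O(-\kappa)$.
\end{lemma}
\begin{proof}
The ring $\F[\la]$ is a left and right principal ideal domain. It thus has a skew
field of fractions, which embeds in the skew field $\K((\la))((D^{-1}))$.
Looking at the lowest power of $\la$, we see that $1-\la\Delta$ annihilates no
nonzero polynomial column. It is therefore invertible over the fractions.
Choose a column of $R(\la)$ of order $\kappa$ and a common right denominator
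$f\in\F[\la]$ of its entries. After multiplying $f$ from the right by a power of
$D$, we have $\ord f=-\kappa$. The column times $f$ is the required $p(\la)$.
Rows are treated in the same way.
\end{proof}

\section{A normal form for flat series}
\label{sec:normal}
Throughout this section $\kappa$ is finite, $\ell\geq0$ is an integer with
$\ell>\kappa$, and
\begin{equation}
   \cE(\la;\bt)=1-\la\Delta-\la\,y(\la;\bt) \, , \qquad y=O(-\ell) \, ,
   \label{cE}
\end{equation}
is flat. Let $\cW$ be the solution of $\cW_{-[\la]}=\cE\,\cW$ with $\cW(0)=1$.
We look for $Z\in\Rf$ such that $\cW e^{-\xi(Z)}-1$ has low order. We first
achieve this at $\bt=[\mu]-[\la]$, and then for all $\bt$. The same double shift
underlies the Cauchy-Baker-Akhiezer function of KP theory \cite{BK}.

\subsection{A consequence of flatness}
We set
\[
  a=\cE(\la;0) \, , \quad b=\cE(\mu;[\mu]) \, , \quad
  A=\cE(\mu;[\mu]-[\la]) \, , \quad B=\cE(\la;[\mu]) \, ,
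\]
and $y_a=y(\la;0)$, $y_b=y(\mu;[\mu])$. Note that $a,y_a$ depend only on $\la$,
and $b,y_b$ only on $\mu$. The linear system gives $a=\cW(-[\la])$ and
$b=\cW([\mu])^{-1}$. With $C=\cW([\mu]-[\la])$, it also gives $A=a\,C^{-1}$ and
$B=C\,b$. Hence $AB=ab$.

\begin{lemma}\label{lem:bezout}
There are $r,s=1+\la\mu\,O(-\ell)$ in $\Rf[[\la,\mu]]$ such that
\begin{equation}
    \mu B=\la b-(\la-\mu)\,r \, , \qquad B=s^{-1}a\,r \; .  \label{B}
\end{equation}
If we write $r^{-1}=1+\la\mu\rho$ and $s^{-1}=1+\la\mu\sigma$, then
$\rho,\sigma=O(-\ell)$ and
\begin{equation}
    X:=y_a-\mu\,\sigma a=y_b-\la\,b\rho \; .   \label{X}
\end{equation}
\end{lemma}
\begin{proof}
The operator $\Delta$ cancels in
\begin{align*}
  \la A-\mu a&=\la-\mu-\la\mu\,\big(y(\mu;[\mu]-[\la])-y_a\big) \, , \\
  \la b-\mu B&=\la-\mu-\la\mu\,\big(y_b-y(\la;[\mu])\big) \; .
\end{align*}
Both brackets vanish for $\la=\mu$, and division by $\la-\mu$ does not raise the
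order. So the left hand sides equal $(\la-\mu)s$ and $(\la-\mu)r$, with $r,s$ of
the stated form. Now $AB=ab$ becomes
\[
   \big(\mu a+(\la-\mu)s\big)\big(\la b-(\la-\mu)r\big)=\la\mu\,ab \, ,
\]
that is, $\la\,sb-\mu\,ar=(\la-\mu)\,sr$. Hence
\[
    \la\,b\,r^{-1}-\mu\,s^{-1}a=\la-\mu \; .
\]
Multiplication by $r$ from the right yields the second equation in (\ref{B}).
Subtraction of $\la b-\mu a=\la-\mu+\la\mu\,(y_a-y_b)$ yields (\ref{X}).
\end{proof}

\subsection{Division from both sides}
The next lemma applies Weierstrass division twice. The two expressions for $X$ in
(\ref{X}) ensure that the remainder depends on neither parameter.

\begin{lemma}\label{lem:div}
There are $Y\in\Rf$ and $q=O(2\kappa_+-\ell)$ in $\Rf[[\la,\mu]]$ with
\begin{equation}
      X=Y+b\,q\,a \; .   \label{div}
\end{equation}
\end{lemma}
\begin{proof}
We work in the algebra $\A[[\la,\mu]]((D^{-1}))$ of series of finite order.
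Let $Q_0(F)$ be the part of $F R(\la)$ with non-negative powers of $\la$. Then
$Q_0(F(1-\la\Delta))=F$. Furthermore,
\[
   F-Q_0(F)\,(1-\la\Delta)=\big(FR(\la)-Q_0(F)\big)(1-\la\Delta)
\]
is independent of $\la$, because the left side has no negative and the right
side no positive powers of $\la$.

Since $\ell>\kappa$, the map $v\mapsto Q_0(\la\,v\,y_a)$ lowers the order. Hence
$v=Q_0(F+\la\,v\,y_a)$ has a unique solution $v=Q(F)$, found by iteration. As
$a=1-\la\Delta-\la y_a$, the linear map $Q$ satisfies
\[
  \ord Q(F)\leq\ord F+\kappa \, , \qquad Q(Fa)=F \, , \qquad
  F-Q(F)\,a \ \mbox{ is independent of } \la \; .
\]
It preserves independence of $\mu$, and it commutes with left multiplication by
series independent of $\la$. Exchanging left and right, $\la$ and $\mu$, and $a$
and $b$, we obtain a map $Q'$ with the mirrored properties.

Let $v=Q(X)=Q(y_a)-\mu\sigma=O(\kappa_+-\ell)$. Then
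$Y_1=X-va=y_a-Q(y_a)\,a$ lies in $\Rf$. By (\ref{X}),
$va=y_b-Y_1-\la\,b\rho$, so
\[
    Y_2=va-b\,Q'(va)=(y_b-Y_1)-b\,Q'(y_b-Y_1)
\]
also lies in $\Rf$. Since $Q'(va)=Q'(v)\,a$, we can take $Y=Y_1+Y_2$ and
$q=Q'(v)$.
\end{proof}

For matrices, a different construction of $Y$ loses $\kappa$ orders only once.
It uses a skew version of a classical fact about complete discrete valuation
rings \cite{Kap}.

\begin{lemma}\label{lem:module}
Let $M$ be a right $\cO$-module with $\cO^d\subset M\subset\F^d$. Then
$M=\bigoplus_l v_lI_l$ for a basis $v_1,\ldots,v_d$ of $\F^d$, where each $I_l$
is $\cO$ or $\F$. The same holds for left modules of rows.
\end{lemma}
\begin{proof}
The largest $\F$-subspace contained in $M$ is a direct summand. Passing to a
complementary subspace, with a basis chosen in $M$, we may assume that $M$
contains no line. It then suffices to show that $M$ has bounded order, since in
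that case it is free of full rank.

Suppose the order is unbounded. Each of the decreasing modules
$M_n=\cO^d\cap MD^{-n}$ then contains a vector of order $0$, and it contains
$\cO^dD^{-n}$. For fixed $j$, the images of the $M_n$ in the finite length module
$\cO^d/\cO^dD^{-j}$ stabilize. The stable image for $j+1$ maps onto that for $j$,
and the one for $j=1$ is nonzero. As $\cO$ is complete, there is a vector $v$ of
order $0$ in $M_n+\cO^dD^{-j}$ for all $n,j$, and thus in every $M_n$. Then
$v\,\F\subset M$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:div2}
In the matrix case, (\ref{div}) can be achieved with $q=O(\kappa-\ell)$.
\end{lemma}
\begin{proof}
Write $a^{-1}=\sum\alpha_j\la^j$, $b^{-1}=\sum\beta_i\mu^i$ and
$b^{-1}Xa^{-1}=\sum c_{ij}\,\mu^i\la^j$. We need a matrix $Y$ with
\begin{equation}
    c_{ij}=\beta_i\,Y\alpha_j+O(\kappa-\ell) \qquad \mbox{for all } i,j \; .
    \label{moments}
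\end{equation}
We first show that, for finitely many columns $h_j\in\cO^d$,
\begin{equation}
   \sum_j\alpha_jh_j=0 \quad\Longrightarrow\quad
   \sum_jc_{ij}h_j=O(\kappa-\ell) \quad \mbox{for all } i \; .  \label{rel}
\end{equation}
Put $h=\sum h_j\la^{-j}$. By assumption $a^{-1}h$ has no $\la^0$ term. Let $h^-$
be its part with negative powers of $\la$, a finite sum. Keeping the non-positive
powers of $\la$ in $a\,(a^{-1}h)=h$, we get
\[
     (1-\la\Delta)\,h^-=h+O(\ord h^--\ell) \, ,
\]
an identity between Laurent polynomials in $\la$. Multiplication by $R(\la)$
gives $\ord h^-\leq\max(\kappa,\,\ord h^-+\kappa-\ell)$, hence $h^-=O(\kappa)$.
By (\ref{X}), $b^{-1}X=b^{-1}y_b-\la\rho$, and the first term is independent of
$\la$. So the $\la^0$ term of $b^{-1}Xa^{-1}h$ equals that of $-\la\rho\,h^-$,
which proves (\ref{rel}). Using $Xa^{-1}=y_aa^{-1}-\mu\sigma$ instead, we obtain
the analogous statement for rows $h_i'$ over $\cO$ with $\sum h_i'\beta_i=0$.

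Let $M$ be the right $\cO$-module generated by the columns of all $\alpha_j$, and
$M'$ the left $\cO$-module generated by the rows of all $\beta_i$. We have shown
that
\[
   \Big\langle\sum_ih_i'\beta_i\,,\,\sum_j\alpha_jh_j\Big\rangle
   =\sum_{i,j}h_i'\,c_{ij}\,h_j
\]
is a well-defined map $M'\times M\to\F/\cO D^{\kappa-\ell}$. It is left
$\cO$-linear in the first argument and right $\cO$-linear in the second. Since
$\alpha_0=\beta_0=1$, lemma~\ref{lem:module} gives $M=\bigoplus v_lI_l$ and
$M'=\bigoplus I'_{l'}v'_{l'}$.

Fix $l',l$. Let $f_n=D^n$ if $I_l=\F$ and $f_n=1$ otherwise, and define $f_n'$ in
the same way from $I'_{l'}$. Choose $\eta_n\in\F$ such that $f_n'\eta_nf_n$
represents $\langle f_n'v'_{l'},v_lf_n\rangle$. If $I_l=I'_{l'}=\cO$, choose it
independent of $n$. By linearity, $f'\eta_nf$ represents
$\langle f'v'_{l'},v_lf\rangle$ for all $f'\in\cO f_n'$ and $f\in f_n\cO$.
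In particular $f_n'(\eta_j-\eta_n)f_n=O(\kappa-\ell)$ for $j\geq n$. The $\eta_n$
therefore converge to some $\eta_{l'l}$, which has the representing property for
all $f'\in I'_{l'}$ and $f\in I_l$.

Define $Y$ by $v'_{l'}Yv_l=\eta_{l'l}$. Then $v'Yv$ represents
$\langle v',v\rangle$ on all of $M'\times M$. Evaluation on the rows of $\beta_i$
and the columns of $\alpha_j$ gives (\ref{moments}).
\end{proof}

\subsection{From two Miwa shifts to all times}
We give $\pa_{t_n}$ the weight $n$. Let $\mathcal{I}$ be the ideal of
$\mathbb{Q}[\pa_{t_1},\pa_{t_2},\ldots]$ generated by
\[
    K_{jn}=\hhi_j\hhi_{n+1}-\hhi_{j+1}\hhi_n \qquad\quad j,n\geq1 \; .
\]
These operators form the linear part of the potential KP hierarchy. The following
lemma is a linear version of the known description of its Cauchy data
(cf.\ \cite{DN}).

\begin{lemma}\label{lem:schur}
Modulo $\mathcal{I}$, each operator of weight $\nu\geq1$ is a linear combination
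of the coefficients of $\la^i\mu^{\nu-i}$, $0\leq i\leq\nu$, in the shift
$F\mapsto F_{[\mu]-[\la]}$.
\end{lemma}
\begin{proof}
A product of $l$ factors $\hhi_n$, $n\geq1$, of total weight $\nu$ is congruent to
$\hhi_1^{\,l-1}\hhi_{\nu-l+1}$. So the quotient has dimension at most $\nu$ in
weight $\nu$. The substitution $\pa_{t_n}\mapsto\alpha^n-\beta^n$, with
indeterminates $\alpha,\beta$, sends $\hhi_n$ to $(\beta-\alpha)\beta^{n-1}$ and
thus annihilates $\mathcal{I}$. It sends the shift to
\[
  \frac{(1-\la\alpha)(1-\mu\beta)}{(1-\la\beta)(1-\mu\alpha)}
  =1+\frac{(\mu-\la)(\alpha-\beta)}{(1-\la\beta)(1-\mu\alpha)} \; .
\]
The coefficients of degree $\nu$ span the same space as the $\nu$ independent
polynomials $(\alpha-\beta)\,\alpha^i\beta^{\nu-1-i}$, $0\leq i<\nu$.
\end{proof}

\begin{theorem}\label{thm:normal}
Let $m=2\kappa_+-\ell$ in general, and $m=\kappa_+-\ell$ in the matrix case.
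If $m\leq0$, there is a $Z\in\Rf$ such that
\begin{equation}
     U:=\cW\,e^{-\xi(Z)}=1+O(m) \; .
\end{equation}
\end{theorem}
\begin{proof}
Take $Y$ and $q=O(m)$ from lemma~\ref{lem:div} or \ref{lem:div2}, and set
$Z=\Delta+Y$. By (\ref{X}) and (\ref{div}),
\[
  1-\la Z=(s^{-1}+\la\,bq)\,a=:g\,a \, , \qquad
  1-\mu Z=b\,(r^{-1}+\mu\,qa) \; .
\]
The first equation shows that $g$ does not depend on $\mu$. Setting $\mu=0$, we
find $g=1+\la\,O(m)$, so $g^{-1}=O(0)$. With (\ref{B}) we obtain
\begin{align}
  U([\mu]-[\la])&=C\,(1-\mu Z)(1-\la Z)^{-1}
     =B\,(r^{-1}+\mu\,qa)\,a^{-1}g^{-1} \nonumber\\
   &=(s^{-1}+\mu Bq)\,g^{-1}=1-(\la-\mu)\,r\,q\,g^{-1}=1+O(m) \; .
   \label{twopoint}
\end{align}

Next, $U_{-[\la]}(1-\la Z)=\cE\,U$. With $y=\sum y_n\la^n$, this gives
$\hhi_{n+1}(U)=\hhi_n(U)\,Z-y_nU$ for $n\geq1$. Elimination of $Z$ yields
\begin{equation}
     K_{jn}(U)=\hhi_n(y_jU)-\hhi_j(y_nU) \; .   \label{linKP}
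\end{equation}
We have $U(0)=1$. We show by induction on $\nu\geq1$ that $(PU)(0)=O(m)$ for every
operator $P$ of weight $\nu$. By lemma~\ref{lem:schur} and (\ref{twopoint}), it
is enough to treat $P=P'K_{jn}$. The operator $K_{jn}$ has weight $j+n+1$. By
(\ref{linKP}) and the Leibniz rule, $(PU)(0)$ is therefore a linear combination of
products of a Taylor coefficient of $y$ and a Taylor coefficient of $U$ of weight
less than $\nu$. The first factor is $O(-\ell)$ and the second is $O(0)$. Since
$-\ell\leq m$, the induction is complete.
\end{proof}

\section{Completeness}
\label{sec:complete}

\subsection{Solutions without a Lax operator}
The two lemmas in this subsection supply the lower bounds.

\begin{lemma}\label{lem:spur}
In the matrix case, $\Fk{\kappa-1}$ is incomplete for every $\Delta$ with
$\kappa\geq1$.
\end{lemma}
\begin{proof}
Let $\mathcal{N}$ be the left $\cO$-module of rows $v$ with $v\Delta^n=O(0)$ for
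all $n\geq0$. The $\K$-vector space $\mathcal{N}/D^{-1}\mathcal{N}$ has dimension
at most $d$, and right multiplication by $\Delta$ acts linearly on it. Let
$P(z)=\sum P_jz^j\neq0$ be the characteristic polynomial of this action. Then
\begin{equation}
    \sum_jP_j\,v\,\Delta^j=O(-1) \qquad \mbox{for all } v\in\mathcal{N} \; .
    \label{CH}
\end{equation}

Take $p(\la),p'(\la)$ from lemma~\ref{lem:kappa}. Choose distinct nonzero rational
numbers $z,z'$ such that $P(z')\neq0$ and such that $p=p(1/z)$ and $p'=p'(1/z')$
still have order $0$. Only finitely many values are excluded. We have
\[
    \Delta\,p=z\,p+O(-\kappa) \, , \qquad p'\Delta=z'p'+O(-\kappa) \, ,
\]
and thus $p'p=O(-\kappa)$. The $D^0$ coefficient $\gamma$ of $pp'$ therefore
satisfies $\gamma\neq0$ and $\gamma^2=0$. Set
\[
   \varepsilon=e^{\xi(z)-\xi(z')} \, , \qquad H=1+\varepsilon\,pp' \, , \qquad
   g=1-\varepsilon\gamma \; .
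\]
From $\varepsilon_{-[\la]}(1-\la z')=(1-\la z)\,\varepsilon$ we get
$H_{-[\la]}(1-\la\Delta)=(1-\la\Delta)H+O(-\kappa)$. Let $S_0$ be the dressing
operator of lemma~\ref{lem:dress}(ii) with $Z=\Delta$. Then $S=g\,S_0H=1+O(-1)$
and
\[
     \hat E_S=g_{-[\la]}\,\hat E_{S_0}\,g^{-1}+O(-\kappa) \; .
\]
The first term is flat and has coefficients in $\Rf_+$. Hence it equals $E_S$,
and $S$ solves $\Fk{\kappa-1}$.

Suppose that $E_S=E^L$. At $\bt=0$, equation (\ref{factor}) gives
\begin{align*}
  (1-\la\,g^{-1}Lg)(1-\la\Delta)^{-1}
  &=g^{-1}G^{-1}g_{-[\la]}\,(S_0)_{-[\la]} \\
  &=1+\frac{\la\,(z-z')}{1-\la z'}\,\gamma+O(-1) \; .
\end{align*}
So $V=(\Delta-g^{-1}Lg)|_{\bt=0}/(z-z')$ satisfies
$V\Delta^n=(z')^n\gamma+O(-1)$ for all $n\geq0$. Its rows lie in $\mathcal{N}$,
and (\ref{CH}) implies $P(z')\,\gamma=0$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:2kappa}
For each $\kappa\geq1$ there are a finite-dimensional algebra $\A$ and a $\Delta$,
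with resolvent of order $\kappa$, for which $\Fk{2\kappa-1}$ is incomplete.
\end{lemma}
\begin{proof}
Let $D=\zeta$. Let $\A'$ be the algebra of rational upper triangular $6\times6$
matrices with equal diagonal entries, and $\A$ the subalgebra in which the $(3,4)$
entry vanishes. In terms of matrix units, set
\[
  \Delta=\zeta^\kappa e_{12}+e_{23}+e_{45}+\zeta^\kappa e_{56} \, , \qquad
  Y=\zeta^{-2\kappa}e_{34} \, , \qquad Z=\Delta+Y \; .
\]
Then $R(\la)=1+\la\Delta+\la^2\Delta^2$ has order $\kappa$. Let
$L'=S'Z(S')^{-1}$ be the solution of lemma~\ref{lem:dress}(ii) over $\A'$. The
condition $(S'e^{\xi(Z)})_-=0$ shows that $S'$ has unit diagonal and $(3,4)$ entry
$-t_1\zeta^{-2\kappa}$. Hence $S=S'(1+t_1Y)$ has coefficients in $\A$. Since $Y$,
$\Delta Y$ and $Y\Delta$ are $O(-2\kappa)$, we have
$\hat E_S=E^{L'}+O(-2\kappa)$. So $S$ solves $\Fk{2\kappa-1}$ over $\A$.

Suppose that $E^L=E_S=E^{L'}$ for some $L$ over $\A$. Then $L(0)^n=Z^n+O(-1)$ for
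all $n$. The diagonal entry $c$ of $L(0)$ is thus $O(-1)$, and so is the $(1,6)$
entry of $L(0)^n$ for $0\leq n\leq4$. Because the $(3,4)$ entry of $L(0)$
vanishes, $(L(0)-c)^5=0$. Expanding this relation, we find that the $(1,6)$ entry
of $L(0)^5$ is $O(-1)$. This contradicts $Z^5=e_{16}$.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
Let $\Delta\in\Rf$ have order $N\geq1$, and let $k\geq0$. \\
(i) Over any algebra $\A$, the system $\Fk{k}$ is complete if $k\geq2\kappa$. \\
(ii) In the matrix case $\kappa$ is finite, and $\Fk{k}$ is complete if and only
if $k\geq\kappa$. \\
(iii) The bound in (i) cannot be lowered for any $\kappa\geq1$.
\end{theorem}
\begin{proof}
Let $S$ solve $\Fk{k}$, where $k\geq2\kappa$, or $k\geq\kappa$ in the matrix case.
Then $\cE=S_{-[\la]}^{-1}E_S\,S$ is flat and has the form (\ref{cE}) with
$\ell=k+1>\kappa$. Theorem~\ref{thm:normal} applies with $m\leq-1$. Hence
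$W=SU\,e^{\xi(Z)}$ satisfies $W_{-[\la]}=E_SW$, and $SU=1+O(-1)$. By
(\ref{Ln}), all $W_{t_n}W^{-1}$ have coefficients in $\Rf_+$.
Lemma~\ref{lem:dress}(i) now shows that
\begin{equation}
     L=SU\,Z\,(SU)^{-1}   \label{Lrec}
\end{equation}
solves (\ref{Lax}), with $E^L=E_S$. A solution of $\Fk{k}$ solves $\Fk{j}$ for all
$j\leq k$, so the remaining assertions follow from lemmas~\ref{lem:kappa},
\ref{lem:spur} and \ref{lem:2kappa}.
\end{proof}

\subsection{Examples}

\subsubsection{KP, discrete KP and $q$-KP}
Let $u_0$ be invertible, but not necessarily central or constant. Then
$\kappa=-N$, so $\Fk0$ is complete over every algebra and for every $N$. This
covers the noncommutative KP, discrete KP and $q$-KP hierarchies.

In this case $L$ is unique and can be computed without integration. Expand
$E_S=\sum E_n\la^n$ and $G=\sum G_n\la^n$. By (\ref{factor}),
$E_n=G_n-G_{n-1}L$, so $\sum_{n=0}^jE_nL^{-n}=G_jL^{-j}$ tends to zero. Hence
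\begin{equation}
     L=-E_1-\sum_{n\geq2}E_n\,L^{1-n} \; .
\end{equation}
Since $E_n=O(N-1)$ for $n\geq2$, this determines the coefficients of $L$
recursively.

Moreover, $w_1,\ldots,w_N$ are the first coefficients of a dressing operator of
$L$. To see this, compare (\ref{factor}) for the operator (\ref{Lrec}) with
$E_S=S_{-[\la]}S^{-1}(1-\la L)+O(-1)$. This gives
\[
   S_{-[\la]}\,(U_{-[\la]}U^{-1}-1)\,S^{-1}(1-\la L)=O(-1) \; .
\]
As $u_0$ is invertible, $U_{-[\la]}-U=O(-N-1)$, and therefore $U=1+O(-N-1)$.

\subsubsection{AKNS and other constant leading coefficients}
For constant $u_0$, completeness of $\Fk0$ can be decided over any algebra. The
case $N=1$ is that of equation (\ref{DMHeq}).

\begin{proposition}\label{prop:group}
Let $\Delta=u_0D^N$, where $u_0$ commutes with $D$. Then $\Fk0$ is complete if and
only if $u_0\in\A\,u_0^2\cap u_0^2\,\A$, that is, if and only if $u_0$ has a group
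inverse.
\end{proposition}
\begin{proof}
If $u_0=c\,u_0^2=u_0^2\,c'$, then $v=c\,u_0c'$ is the group inverse: $vu_0=u_0v$,
$u_0^2v=u_0$ and $v^2u_0=v$. It commutes with everything that commutes with $u_0$
\cite{Drazin}, in particular with $D$. One checks that
\[
     R(\la)=1-u_0v-\sum_{n\geq1}\la^{-n}v^nD^{-nN} \; .
\]
So $\kappa\leq0$, and theorem~\ref{thm:main}(i) applies.

Conversely, $S=1-2t_2D^{-N}$ gives $E_S=1-\la\,u_0(D^N+\la^2)$, which is flat.
If $E_S=E^L$, the first three powers of $\la$ in (\ref{factor}) give
\[
    L=\Delta+G_1 \, , \qquad G_1L=O(-1) \, , \qquad u_0=G_1L^2+O(-1) \; .
\]
The first two relations imply $G_1\Delta=O(-1)$ and
$G_1L^2=G_1\Delta^2+O(-1)$. The third then shows that $u_0\in\A\,u_0^2$. The second
factorization in (\ref{factor}) gives $u_0\in u_0^2\,\A$ in the same way.
\end{proof}

The AKNS choice $u_0=\mathrm{diag}(1,0)$ thus gives a complete representation, with
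entries in any algebra. Now let $u_0$ be a singular constant complex matrix whose
largest Jordan block with eigenvalue zero has size $\nu$. Then $\kappa=N(\nu-1)$,
and this is exactly the number of Sato equations that have to be added to $\Fk0$.

\subsubsection{Matrix pencils}
A nilpotent leading coefficient can be compensated by lower order terms. Let
$D=\zeta$ and $\Delta=u_0\zeta+v$, with complex matrices $u_0,v$. Then
\begin{equation}
  \Fk0 \ \mbox{is complete} \quad\Longleftrightarrow\quad
  \deg_\zeta\det(1-\la\Delta)=\operatorname{rank}u_0 \; .  \label{Moser}
\end{equation}
Indeed, multiply $1-\la\Delta$ from the left and right by constant invertible
matrices which turn $u_0$ into $\mathrm{diag}(1_r,0)$. The upper left block then has
an inverse of order $-1$ in $M_r(\mathbb{C}((\la))((\zeta^{-1})))$. Its Schur
complement equals the lower right block up to $O(-1)$. Hence $\kappa\leq0$ holds
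exactly when the lower right block has nonzero determinant. Up to a nonzero
factor, this determinant is the coefficient of $\zeta^r$ in $\det(1-\la\Delta)$.
The condition in (\ref{Moser}) is Moser's irreducibility criterion \cite{Moser}
from the theory of singular linear differential systems.

An example is the cyclic element $\Delta=e_{12}+\ldots+e_{d-1,d}+\zeta\,e_{d1}$
of the KdV-type hierarchies. Here $\Delta^d=\zeta$, so
$(1-\la^d\zeta)\,R(\la)=\sum_{j<d}\la^j\Delta^j=O(1)$ and $\kappa\leq0$. The system
$\Fk0$ is therefore complete, also for matrices with noncommuting entries.

\section{Modified KP hierarchy}
\label{sec:mKP}
Theorem~\ref{thm:normal} does not refer to a splitting of $\Rf$. It can thus also
be applied to
\begin{equation}
     L_{t_n}=[(L^n)_{\geq1},L] \qquad\quad n=1,2,\ldots \, ,  \label{mLax}
\end{equation}
where $(\ )_{\geq1}$ keeps the positive powers of $D$. Let
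$S=w_0+w_1D^{-1}+\ldots$ with invertible $w_0$, and set
\begin{equation}
     E(\la)=1-\la\,(S_{-[\la]}\,\Delta\,S^{-1})_{\geq1} \; .  \label{mE}
\end{equation}
This involves only $w_0,\ldots,w_{N-1}$.

\begin{proposition}
Let $u_0$ be invertible. The series (\ref{mE}) is flat if and only if
$E=W_{-[\la]}W^{-1}$, where $W_{t_n}=(L^n)_{\geq1}W$ for a solution $L$ of
(\ref{mLax}).
\end{proposition}
\begin{proof}
Every series $W_{-[\la]}W^{-1}$ is flat. Conversely, if $E$ is flat, then
$\cE=S_{-[\la]}^{-1}E\,S$ has the form (\ref{cE}) with $\ell=0>\kappa=-N$. By
theorem~\ref{thm:normal}, $W=SUe^{\xi(Z)}$ solves $W_{-[\la]}=EW$, with $U=O(0)$
and $U(0)=1$. So $SU$ and its inverse are $O(0)$. For $L=WZW^{-1}$ this implies
$W_{t_n}W^{-1}=L^n+O(0)$. By (\ref{Ln}), the left hand side contains only positive
powers of $D$. It therefore equals $(L^n)_{\geq1}$, and (\ref{mLax}) follows.
\end{proof}

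For $\Delta=\pa_x$ and $w_0=f$ we have $E=1-\la\,f_{-[\la]}f^{-1}\pa_x$. Its
flatness is the noncommutative mKP Fay identity of section~4 of \cite{DMH}, which
is thus complete.

\section{Conclusions}
\label{sec:concl}
Every matrix hierarchy of the form (\ref{Lax}) has a complete functional
representation with finitely many potentials, however degenerate its leading
coefficient. The first complete member of the sequence $\Fk{k}$ is
$\Fk{\kappa_+}$. Over general algebras, twice as many Sato equations are
sufficient and can be necessary. The reason is visible in
lemma~\ref{lem:2kappa}: the potentials may lie in a subalgebra over which no
corresponding Lax operator exists.
\vskip.2cm

All results concern formal power series in a single family of times. We have not
addressed convergence, or several commuting Lax operators. For an individual
algebra outside the matrix case, theorem~\ref{thm:main} gives only a sufficient
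condition. Proposition~\ref{prop:group} makes it exact for $k=0$ and
$\Delta=u_0D^N$ with constant $u_0$.

\addcontentsline{toc}{section}{\numberline{}References}
\end{document}
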